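\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\qedsymbol}{q.e.d.}

\newcommand{\B}{\mathfrak{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\der}{\mathrm{der}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
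\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\diag}{diag}

\title{Reductive subgroups, Moy--Prasad filtrations and torsion primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected reductive group over a non-Archimedean local field of residue characteristic $p$. We study maps from the Bruhat--Tits building of a reductive subgroup $H$, possibly wildly ramified, to that of $G$ which respect the Moy--Prasad filtrations of the Lie algebras. If $G$ is tamely ramified and $p$ is not a torsion prime for $G$, we construct an affine equivariant embedding of this kind for every connected $H$, subject when $p=2$ to a condition which all centralizers satisfy. If $p$ is odd and $H$ has maximal rank, we prove for arbitrary $G$ that the filtrations determine the image of every point up to a translation by the split center of $H$. For split $G$ the conditions on $p$ are optimal. Existence fails at every torsion prime, and for $p=2$ existence and uniqueness hold for all maximal tori exactly when $2$ is pretty good.
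\end{abstract}

\section{Introduction}

This article concerns two questions about a reductive subgroup $H$ of a reductive group $G$ over a local field. Can the building of $H$ be mapped to that of $G$ so that the Moy--Prasad filtrations \cite{MP} of $\Lie(G)$ restrict to those of $\Lie(H)$? And how far does this property determine the map?

The questions come from the theory of types, where $H$ is the centralizer of a Lie algebra element and is often wildly ramified. Broussous and Lemaire \cite{BL} answered them for inner forms of $\GL_n$. Classical groups in odd residue characteristic were treated by Broussous and Stevens \cite{BS} and, in final form, by Skodlerack \cite[7.2, 9.2, 11.3]{Sk}. These papers work with lattice functions, whose filtrations are those of Moy and Prasad by \cite{Le}. For general $G$, equivariant embeddings of buildings were constructed by Landvogt \cite{La} and by Prasad and Yu \cite{PY}. Compatibility with the filtrations is known for tame twisted Levi subgroups, see \cite[\S1.9]{Ad} and \cite[\S2]{Yu}. Here we allow all reductive groups, all residue characteristics and wildly ramified subgroups.

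Let $k$ be a non-Archimedean local field of residue characteristic $p$, and let $H\subseteq G$ be connected reductive groups over $k$, with Lie algebras $\h\subseteq\g$ and extended buildings $\B(H)$ and $\B(G)$. As in \cite{Sk}, a map $j:\B(H)\to\B(G)$ is called a \emph{CLF-map} (compatible with the Lie algebra filtrations) if
\[\h(k)\cap\g_{j(x),r}=\h_{x,r}\qquad\text{for all }x\in\B(H),\ r\in\R .\]
Our conventions for the filtrations are fixed in \S\ref{secMP}.

Let $(X^*,\Phi,X_*,\Phi^\vee)$ be the absolute root datum of $G$. The prime $p$ is a \emph{torsion prime} for $G$ if $X_*/\Z\Psi^\vee$ has $p$-torsion for some closed subsystem $\Psi\subseteq\Phi$. By \cite{St} this happens exactly when $p$ divides $|\pi_1(G_\der)|$ or $\Phi$ has a component in the following list:
\[p=2:\ B_n\ (n\ge3),\ D_n\ (n\ge4),\ G_2,\ F_4,\ E_6,\ E_7,\ E_8;\qquad p=3:\ F_4,\ E_6,\ E_7,\ E_8;\qquad p=5:\ E_8.\]
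The prime $2$ is \emph{pretty good} \cite{He} if all components of $\Phi$ have type $A$ and neither $X_*/\Z\Phi^\vee$ nor $X^*/\Z\Phi$ has $2$-torsion. We call $G$ \emph{tame} if it splits over a tamely ramified extension.

\begin{theorem}\label{thmExistence}
Assume one of the following:
\begin{enumerate}
\item[(a)] $G$ is tame and $p$ is not a torsion prime for $G$;
\item[(b)] $p\ge5$ and $p$ is very good for $G$.
\end{enumerate}
Let $H$ be any connected reductive $k$-subgroup of $G$. If $p=2$, assume that $\pi_1(H_\der)$ has odd order. Then there is an injective, affine, toral and $H(k)$-equivariant CLF-map $\B(H)\to\B(G)$.
\end{theorem}

The condition on $H$ holds for the connected centralizer of any semisimple element of $\g(k)$, because its roots form a closed subsystem of $\Phi$.

Let $S_H$ be the maximal split central torus of $H$ and put $V_H:=X_*(S_H)\otimes\R$. This space acts by translations on $\B(H)$ and on $\B(Z_G(S_H))\subseteq\B(G)$. For $x\in\B(H)$ we define
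\[Y_H(x):=\{y\in\B(G)\mid \h_{x,r}\subseteq\g_{y,r}\text{ for all }r\in\R\}.\]

\begin{theorem}\label{thmUniqueness}
Assume that $p$ is odd, or that $p=2$ is pretty good and $G$ is tame. Let $H$ have the same absolute rank as $G$.
\begin{enumerate}
\item For every $x\in\B(H)$ the set $Y_H(x)$ is empty or a single $V_H$-orbit in $\B(Z_G(S_H))$. Each of its points $y$ satisfies $\h(k)\cap\g_{y,r}=\h_{x,r}$ for all $r$.
\item If $S_H$ is trivial, there is at most one CLF-map $\B(H)\to\B(G)$. In general, two affine $S_H(k)$-equivariant CLF-maps differ by a translation of $\B(H)$.
\end{enumerate}
\end{theorem}

For odd $p$ this theorem makes no assumption on $G$. One might hope that both theorems hold for all $G$ and $p$. They do not, and for split groups we find the exact range. If $H=T$ is a torus, then $Y_T(x)$ does not depend on $x$, and we write $Y(T)$.

\begin{theorem}\label{thmSharp}
Let $G$ be split over $k$.
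\begin{enumerate}
\item If $p$ is a torsion prime for $G$, there is a maximal $k$-torus $T$ with $Y(T)=\emptyset$. In particular there is no CLF-map $\B(T)\to\B(G)$.
\item If $p=2$ is neither a torsion prime nor pretty good, there is a maximal $k$-torus $T$ such that $Y(T)$ strictly contains a $V_T$-orbit.
\end{enumerate}
\end{theorem}

Thus a split group has CLF-maps for all its maximal tori if and only if $p$ is not a torsion prime. In that case they are all pointwise unique up to translation if and only if $p$ is odd or pretty good. Note that every maximal torus is the connected centralizer of an element of $\g(k)$, unless $k$ has characteristic $2$ and $G$ has a direct factor $\Sp_{2n}$.

For the identity components of classical groups, odd $p$ and separable elements, Theorems \ref{thmExistence} and \ref{thmUniqueness} give the existence and uniqueness statements of \cite{Sk}. For $p=2$ we obtain existence for symplectic and unramified unitary groups, and failure for split special orthogonal groups in at least three variables. It also fails for ramified unitary groups in two variables (Remark \ref{remU2}), so tameness cannot be dropped from (a). We do not decide existence for every wildly ramified $G$, nor for every individual $H$ at a torsion prime. We also leave aside the inseparable elements admitted in \cite{Sk}, whose centralizers are not reductive.

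For existence we embed the buildings over a splitting field and return to $k$ by the nearest point projection, a device used in \cite{La}. The main point is that this projection does not lower the depth of a rational Lie algebra element. We deduce this from Kempf's theory of instability \cite{Ke}, which already plays a role in \cite{MP}. In our situation the optimal direction has to be fixed by a group scheme which need not be reduced, and this is where torsion primes enter. For uniqueness we attach to a maximal torus $T$ a subgroup $G_T$ whose building contains $Y(T)$. For odd $p$ its simple factors have type $A$ or $E_6$, and in each of them one element of $\Lie(T)$ determines the point. The same subgroup yields the counterexamples.

Notation and filtrations are set up in \S\S\ref{secNotation}--\ref{secMP}, and \S\ref{secCLF} collects formal properties of CLF-maps. The result on optimal cocharacters in \S\ref{secKempf} leads to Theorem \ref{thmExistence} in \S\ref{secExistence}. The group $G_T$ is introduced in \S\ref{secFactor}. We prove Theorem \ref{thmUniqueness} for tori in \S\ref{secTorus} and in general in \S\ref{secGeneral}, and Theorem \ref{thmSharp} in \S\ref{secSharp}.

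\section{Notation}\label{secNotation}

Let $\breve k$ be the completion of a maximal unramified extension of $k$, and let $\kappa$ be its residue field. The letters $F,K,E,L$ denote finite separable extensions of $k$ or of $\breve k$. All of them carry the valuation $\nu$ with $\nu(k^\times)=\Z$. A \emph{strict extension} of $k$ is a field $K=k'\breve k$ with $k'|k$ finite, tame and Galois. We count it as a tame Galois extension, whose Galois group consists of the continuous automorphisms. A given torus splits over a Galois $p$-extension of a sufficiently large strict extension.

Reductive groups are connected. They are quasi-split over every finite extension of $\breve k$. We write $\B(G,F)$ for the extended building over $F$, and $\A(S)$ for the apartment of a maximal $F$-split torus $S$. A rational scalar product on $X_*\otimes\R$, invariant under the Weyl group and the Galois group, makes all these buildings complete CAT(0) spaces. A map between buildings is \emph{affine} if it preserves convex combinations of two points. We use the following standard facts, see \cite{BT,Ti,KP}.

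\begin{enumerate}
\item[(B1)] For $F\subseteq E$ the building $\B(G,F)$ is a closed convex subset of $\B(G,E)$. It is the set of Galois fixed points if $E|F$ is tame and Galois. If $G$ is quasi-split over $F$ with maximal split torus $S$, and the Galois extension $E$ splits $T=Z_G(S)$, then $\A(S)=\A(T)^{\Gal(E|F)}$. Further $\B(\Res_{L|F}G',F)=\B(G',L)$.

\item[(B2)] Let $S\subseteq G$ be an $F$-split torus and let $\varpi$ be a prime element of $F$. The union of the apartments of the maximal split tori containing $S$ is $\B(Z_G(S),F)$. On it $V_S$ acts by translations, and $\lambda(\varpi)$ acts as $-\nu(\varpi)\lambda$ for $\lambda\in X_*(S)$. It is the set of points at which all the $\lambda(\varpi)$ have minimal displacement. (The axes of $\lambda(\varpi)$ are parallel, and the lines in this parallel class fill out $\B(Z_G(\lambda),F)$.)

\item[(B3)] Let $G$ be quasi-split over $F$, and let $U$ be the unipotent radical of a Borel $F$-subgroup containing the maximal split torus $S$. Every point of $\B(G,F)$ has the form $ua$ with $u\in U(F)$ and a uniquely determined $a\in\A(S)$. If $G$ is split, a product of elements of distinct root groups of $U$, in any order, fixes $a$ only if each factor does.

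\item[(B4)] Let $T$ be an $E$-split maximal torus, $\Psi\subseteq\Phi$ a closed subsystem and $G_\Psi\supseteq T$ the reductive subgroup with roots $\Psi$. Then $\B_\Psi:=G_\Psi(E)\A(T)\subseteq\B(G,E)$ is a copy of $\B(G_\Psi,E)$. It projects onto $\B(G_{\Psi,\ad},E)$, and the fibers are flats with direction $X_*(Z(G_\Psi))\otimes\R$. The projection is Galois equivariant if $T$ and $G_\Psi$ are defined over a subfield.
\end{enumerate}

\section{Depth functions}\label{secMP}

Let $T$ be an $E$-split maximal torus of $G$. Fix a Chevalley basis $(X_\alpha)$, with root homomorphisms $u_\alpha$ and corresponding origin $x_0\in\A(T)$. For $x=x_0+\xi$ and $X_0\in\tf(E)$ put
\begin{equation}\label{eqDepth}
d_x\Big(X_0+\sum_\alpha c_\alpha X_\alpha\Big):=\min\Big\{\min_{\chi\in X^*(T)}\nu(d\chi(X_0)),\ \min_{\alpha\in\Phi}\big(\nu(c_\alpha)+\alpha(\xi)\big)\Big\}.
\end{equation}
This defines an additive norm $d_x$ on $\g(E)$ for every $x\in\B(G,E)$. It is compatible with enlarging $E$, with the actions of $G(E)$ and of the Galois group, and with passing to $G_\Psi$ in (B4). The element $u_\alpha(c)$ fixes $x$ if and only if $d_x(cX_\alpha)\ge0$. Since any two points lie in an apartment, $x\mapsto d_x(X)$ is concave and continuous for $X\neq0$.

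\begin{definition}
For any reductive $k$-group $G$ and $x\in\B(G)$ we put $\g_{x,r}:=\{X\in\g(k)\mid d_x(X)\ge r\}$, where $d_x$ is computed over a splitting field.
\end{definition}

\begin{remark}
This is the Moy--Prasad filtration, with the standard filtration on tori. There is one exception. If $p=2$ and the group has a factor coming from a wildly ramified special unitary group in an odd number of variables, the Bruhat--Tits integral models lead to a shift on the multipliable root spaces. We keep the above definition in that case too. For wild tori other filtrations are also in use \cite[Chapter 13]{KP}, and we make no claim about them.
\end{remark}

For $X\in\g(E)$ let $\delta(X)$ be the least valuation of an eigenvalue of $X$ in a faithful representation of $G$. If the semisimple part $X_s$ lies in the Lie algebra of a torus $T$, then $\delta(X)=\min_{\chi\in X^*(T)}\nu(d\chi(X_s))$, because the weights generate $X^*(T)$. So $\delta$ depends neither on the representation nor on the closed subgroup in which it is computed, and $\delta(d\phi(X))\ge\delta(X)$ for every homomorphism $\phi$.

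\begin{lemma}\label{lemDepth}
Let $x\in\B(G,E)$ and $X,X'\in\g(E)$.
\begin{enumerate}
\item $d_x([X,X'])\ge d_x(X)+d_x(X')$.
\item $d_x(X)\le\delta(X)$, with equality if $x\in\A(T)$ and $X\in\tf(E)$.
\item If $d_x(X)\ge r$ and $d_x(X-X')>r$, then $\delta(X)=r$ if and only if $\delta(X')=r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a closed embedding of the Chevalley group scheme into a general linear group over $\Z$, with a basis of weight vectors $v_i$ of weights $\chi_i$. For $x=x_0+\xi$, the norm $\sum c_iv_i\mapsto\min(\nu(c_i)+\chi_i(\xi))$ has an operator norm which restricts to $d_x$ on $\g(E)$. This gives 1 and 2. Let $a_i(X)$ be the coefficient of degree $i$ in $X$ of the characteristic polynomial, so that $\delta(X)=\min_i\nu(a_i(X))/i$. In the situation of 3 we have $\nu(a_i(X))\ge ir$ and $\nu(a_i(X)-a_i(X'))>ir$ for all $i$, and the claim follows.
\end{proof}

\section{Formal properties of CLF-maps}\label{secCLF}

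A map $j$ is a CLF-map if and only if $d_{j(x)}=d_x$ on $\h(k)$ for all $x$. Over any base field $F$ we put
\[Y_H(x,F):=\{y\in\B(G,F)\mid d_y\ge d_x\text{ on }\h(F)\}.\]
For a torus $T$ this is $Y(T,F)=\{y\mid d_y=\delta\text{ on }\tf(F)\}$, which is closed, convex and $T(F)$-stable.

\begin{definition}
A map $j:\B(H,F)\to\B(G,F)$ is \emph{toral} if, for each maximal $F$-split torus $S$ of $H$, it sends $\A(S)$ into the apartment of a maximal $F$-split torus containing $S$ and commutes there with the translations by $V_S$.
\end{definition}

\begin{lemma}\label{lemMin}
Let $S\subseteq H$ be an $F$-split torus.
\begin{enumerate}
\item Every non-empty closed convex $S(F)$-stable subset of $\B(G,F)$ contains a $V_S$-orbit of $\B(Z_G(S),F)$.
\item An affine $S(F)$-equivariant map $j:\B(H,F)\to\B(G,F)$ sends $\B(Z_H(S),F)$ into $\B(Z_G(S),F)$ and commutes there with $V_S$. In particular an affine $H(F)$-equivariant map is toral.
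\end{enumerate}
\end{lemma}

\begin{proof}
The nearest point projection onto the subset in 1 is equivariant and does not increase distances. By (B2) it preserves $\B(Z_G(S),F)$. Now take the convex hull of an $S(F)$-orbit.

In 2, let $x\in\B(Z_H(S),F)$ and $0\neq\lambda\in X_*(S)$. The element $\lambda(\varpi)$ has no fixed point and translates $j(x+\R\lambda)$ along itself, so this set is an axis. By (B2) we get $j(x)\in\B(Z_G(S),F)$. The equation $j(x+\xi)=j(x)+\xi$ holds for $\xi$ in a lattice, and hence for all $\xi\in V_S$.
\end{proof}

\begin{lemma}\label{lemTame}
If $K|k$ is tame and Galois and $x\in\B(H)$, then $Y_H(x)=Y_H(x,K)^{\Gal(K|k)}$.
\end{lemma}

\begin{proof}
The norm $d_x$ on $\h(K)$ is a Galois fixed point of the building of $\GL(\h)$. By (B1) it has an orthogonal basis in $\h(k)$. So an inequality $d_y\ge d_x$ extends from $\h(k)$ to $\h(K)$. Now apply (B1) to $G$.
\end{proof}

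\begin{lemma}\label{lemEquality}
Let $H$ be quasi-split over $F$ and split over a Galois $p$-extension $E|F$. If $p=2$, assume that $\pi_1(H_\der)$ has odd order. Let $S$ be a maximal $F$-split torus of $H$, let $x\in\A(S)$ and let $y\in\B(Z_G(S),F)$. If $d_y\ge d_x$ on $\h(F)$, then $d_y=d_x$ on $\h(F)$.
\end{lemma}

\begin{proof}
Put $T=Z_H(S)$. The decomposition $\h=\tf\oplus\bigoplus_a\h_a$ into weight spaces of $S$ is orthogonal for both norms. On $\tf(F)$ we have $d_y\le\delta=d_x$.

The absolute roots restricting to a relative root $a$ form one Galois orbit $O$. We claim that the coroots $\alpha^\vee$, $\alpha\in O$, are linearly independent in $X_*(T)/pX_*(T)$. If $a$ is not divisible, then $O$ is conjugate under the Weyl group to an orbit of simple roots. For odd $p$ the Galois group has odd order, so no root is divisible and such an orbit consists of orthogonal roots. This proves the claim for odd $p$. Let $p=2$. For non-divisible $a$ the coroots are part of a basis of the coroot lattice. For divisible $a$ they are sums of disjoint pairs from such a basis. The claim then follows from the assumption on $\pi_1(H_\der)$.

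Take non-zero $X\in\h_a(F)$ and $X'\in\h_{-a}(F)$. The root components of $X$ are Galois conjugate, so all have depth $d_x(X)$ at $x$, and likewise for $X'$. No difference of two elements of $O$ is a root, since $Z_H(S)=T$. Therefore
\[[X,X']=\sum_{\alpha\in O}t_\alpha\,d\alpha^\vee(1)\qquad\text{with }\nu(t_\alpha)=d_x(X)+d_x(X').\]
Lemma \ref{lemDepth} and the claim give
\[d_y(X)+d_y(X')\le\delta([X,X'])=d_x(X)+d_x(X').\]
Since $d_y\ge d_x$, we conclude that $d_y(X)=d_x(X)$.
\end{proof}

\section{Optimal cocharacters}\label{secKempf}

Let $\sG$ be a simple simply connected group over $\kappa$, and let $\sX\ne0$ be an unstable vector in $\Lie(\sG)$. A cocharacter $\lambda$ is \emph{optimal} for $\sX$ if it maximizes $m(\sX,\lambda)/|\lambda|$, where $m(\sX,\lambda)$ is the least weight of $\lambda$ occurring in $\sX$. We need the following results.

\begin{enumerate}
\item[(K1)] \cite{Ke} Optimal cocharacters exist. They all define the same parabolic subgroup $P$, and $P$ contains the stabilizer of $\sX$ in $\sG(\kappa)$. Up to positive multiples they form one $P$-conjugacy class, and each maximal torus of $P$ contains exactly one of them.
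\item[(K2)] \cite[Theorem 2.3]{Pr}, \cite[Proposition 16]{Mc} If $p$ is good, some optimal $\lambda$ satisfies $\Ad(\lambda(t))\sX=t^2\sX$.
\item[(K3)] \cite[\S2]{Mc} In $\GL_n$, and in a simple group in very good characteristic, the scheme-theoretic centralizer of a Lie algebra element is smooth.
\end{enumerate}

\begin{lemma}\label{lemOptimal}
Assume that $p$ is not a torsion prime for $\sG$. Let $\mu$ be a closed subgroup scheme of a maximal torus of $\sG_\ad$ which stabilizes the line $\kappa\sX$. Then $\sX$ has an optimal cocharacter which is fixed by $\mu$.
\end{lemma}

\begin{proof}
Step 1: We show that $\mu$ is a subgroup scheme of the image $P_\ad$ of $P$ in $\sG_\ad$.

Case 1: $p$ is good. Put $\hat\sG=\GL_n$ if $\sG=\SL_n$, and $\hat\sG=\sG$ otherwise. Take $\lambda$ as in (K2), and let $\hat P$ be its parabolic subgroup in $\hat\sG$. The centralizer $C$ of $\sX$ in $\hat\sG$ is smooth and its $\kappa$-points lie in $\hat P$, so $C\subseteq\hat P$. Let $m$ be a point of the preimage of $\mu$ in $\hat\sG$, with values in a $\kappa$-algebra $R$. Then $\Ad(m)\sX=c\sX$ for some $c\in R^\times$. Over the faithfully flat algebra $R[t]/(t^2-c)$ the element $\lambda(t)^{-1}m$ lies in $C$. Hence $m\in\hat P(R)$.

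Case 2: $p$ is bad. Then $\sG$ has type $C_n$ and $p=2$, or type $G_2$ and $p=3$. So $\sG$ is the fixed point group of a pinned automorphism $\tau$ of $\tilde\sG=\SL_{2n}$ or $\tilde\sG=\Spin_8$, and $p$ is good for $\tilde\sG$. We have $\sG_\ad\subseteq\tilde\sG_\ad$.

The parabolic subgroup $\tilde P$ attached to $\sX$ in $\tilde\sG$ is $\tau$-stable. Write $\tilde P=g\tilde P_Jg^{-1}$ with $\tilde P_J$ standard. Then $J$ is $\tau$-stable and the coset $g\tilde P_J$ is fixed by $\tau$. Write this coset in Bruhat normal form $u\dot w\tilde P_J$, with the representative $\dot w$ given by the pinning. By uniqueness $\tau$ fixes $u$ and $\dot w$, so we may take $g\in\sG(\kappa)$. Thus $\tilde P$ contains a $\tau$-stable maximal torus. By (K1) the optimal cocharacters in this torus are fixed by $\tau$. They are therefore cocharacters of $\sG$, and are optimal in $\sG$. Now Case 1 gives $\mu\subseteq\tilde P_\ad\cap\sG_\ad=P_\ad$.

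Step 2: Let $M$ be the reductive quotient of $P_\ad$. Since $\mu$ is linearly reductive, the fixed point schemes $P_\ad^\mu$ and $M^\mu$ are smooth, with Lie algebras $\Lie(P_\ad)^\mu$ and $\Lie(M)^\mu$ \cite[A.8.10]{CGP}. The map between these Lie algebras is onto, so $P_\ad^\mu\to M^\mu$ is onto on identity components. An optimal $\lambda$ has central image in $M$, which is fixed by $\mu$ by Step 1. Hence a positive multiple of this image lifts to a cocharacter $\lambda'$ of $P_\ad^\mu$. Conjugating $\lambda'$ into a maximal torus containing $\lambda$, we see that it is $P$-conjugate to a multiple of $\lambda$. A suitable multiple of $\lambda'$ is the cocharacter we want.
\end{proof}

\section{Construction of the embedding}\label{secExistence}

\begin{proposition}\label{propProjSplit}
Let $G$ be split over a finite extension $K$ of $\breve k$, and assume that $p$ is not a torsion prime for $G$. Let $E|K$ be finite, let $x\in\B(G,E)$, and let $y$ be the point of $\B(G,K)$ nearest to $x$. Then $d_y\ge d_x$ on $\g(K)$.
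\end{proposition}

\begin{proof}
Suppose that $d_x(X)>d_y(X)=:r$ for some $X\in\g(K)$. This is an open condition on $x$, so we may assume that $x$ has rational coordinates in an apartment. The building $\B(G,K)$ is a union of facets of $\B(G,E)$. In an apartment containing $x$ and $y$, the point $y$ is therefore the orthogonal projection of $x$ to the affine span of a facet. So $y$ is rational too.

Step 1: Reduction to the residue field. Write $y=x_0+\xi$ in the apartment of a $K$-split maximal torus $T$, using a Chevalley basis over $K$. Enlarge $E$ so that $\chi(\xi)\in\nu(E^\times)$ for all $\chi\in X^*(T)$. The parahoric group scheme $\mathcal G$ of $y$ over $E$ is then reductive. Let $\sG\supseteq\sT$ be the special fibers of $\mathcal G$ and of $T$. Choose $c\in E$ with $\nu(c)=r$, and let $\sX\neq0$ be the reduction of $X/c$ in $\Lie(\sG)$.

Let $\mu\subseteq\sT$ be the scheme-theoretic common kernel of the characters $\chi$ with $\chi(\xi)\in\nu(K^\times)$. As $X$ is defined over $K$, every weight $\alpha\in\Phi\cup\{0\}$ of $\sX$ satisfies $\alpha(\xi)\in r+\nu(K^\times)$. So $\mu$ stabilizes $\kappa\sX$. The identity component of $\sG^\mu$ is generated by $\sT$ and the root groups with $\alpha(\xi)\in\nu(K^\times)$. Hence its $\kappa$-points lift to $G(K)\cap\mathcal G(o_E)$.

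Step 2: Choice of a direction. We can write $x=g(y+\eta)$ with $g\in\mathcal G(o_E)$ and $\eta\in V_T$. For any such expression, (\ref{eqDepth}) and $d_x(X)>r$ show that
\begin{equation}\label{eqPositive}
\alpha(\eta)>0\quad\text{for every weight $\alpha$ of }\Ad(\bar g)^{-1}\sX ,
\end{equation}
where $\bar g$ is the reduction of $g$. Thus $\sX$ is unstable and lies in $\Lie(\sG_\der)$. Since $p$ does not divide $|\pi_1(G_\der)|$, this is the direct sum of the Lie algebras of the simple factors of the simply connected cover. Choose a factor in which $\sX$ has a component $\sX_1\ne0$. By Lemma \ref{lemOptimal}, $\sX_1$ has an optimal cocharacter $\lambda$ in that factor which is fixed by $\mu$. It is conjugate into $\sT$ under the identity component of $\sG^\mu$. After moving $x$ and $X$ by an element of $G(K)\cap\mathcal G(o_E)$, we may assume that $\lambda\in X_*(\sT)=X_*(T)$. Then $y+\epsilon\lambda\in\B(G,K)$ for all $\epsilon$.

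Step 3: This direction leads closer to $x$. Some apartment over $E$ contains $x$ and the points $y+\epsilon\lambda$ for small $\epsilon\ge0$. So we may choose $g$ in Step 2 in the parahoric subgroup of these points. Then $\bar g$ lies in the parabolic subgroup of $\lambda$. By (K1), $\lambda$ is also optimal for $\Ad(\bar g)^{-1}\sX_1$. Let $\Sigma$ be the set of weights of this vector, viewed in $V_T$ through the scalar product. Optimality among the cocharacters of the torus says that $\lambda$ is a positive multiple of the point of the convex hull of $\Sigma$ nearest to $0$. By (\ref{eqPositive}) we get $(\eta,\lambda)>0$. For small $\epsilon>0$ the distance from $x$ to $y+\epsilon\lambda$ is then $|\eta-\epsilon\lambda|<|\eta|$. This contradicts the choice of $y$.
\end{proof}

\begin{proposition}\label{propProj}
Assume (a) or (b) of Theorem \ref{thmExistence}. Let $E|k$ be a finite Galois extension splitting $G$, let $x\in\B(G,E)$ be fixed by $\Gal(E|k)$, and let $y$ be the point of $\B(G)$ nearest to $x$. Then $d_y\ge d_x$ on $\g(k)$.
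\end{proposition}

\begin{proof}
(a) Let $K$ be a strict extension splitting $G$. The point of $\B(G,K)$ nearest to $x$ in $\B(G,EK)$ is Galois fixed, so it equals $y$ by (B1). Apply Proposition \ref{propProjSplit}.

(b) There is a central isogeny $Z\times\prod_i\Res_{L_i|k}G_i\to G$ of degree prime to $p$, where $Z$ is a torus and the $G_i$ are absolutely simple and simply connected. It identifies the Lie algebras and the depth functions. The buildings and the nearest point projections decompose accordingly, and there is nothing to prove for $Z$. For $\Res_{L_i|k}G_i$, a Galois fixed point is the family of conjugates of a point $x_i\in\B(G_i,E)^{\Gal(E|L_i)}$. Its projection is the family of conjugates of the projection of $x_i$ to $\B(G_i,L_i)$. As $p\ge5$, the group $G_i$ is tame over $L_i$, and (a) applies.
\end{proof}

\begin{theorem}[{\cite[Theorem 2.2.1]{La}}]
For reductive $k$-groups $H\subseteq G$ and a finite Galois extension $E|k$, there is a toral map $\iota:\B(H,E)\to\B(G,E)$ which is equivariant for $H(E)$ and for $\Gal(E|k)$.
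\end{theorem}

\begin{lemma}\label{lemIota}
If $E$ splits $G$ and $H$, then $d_{\iota(x)}\ge d_x$ on $\h(E)$ for all $x\in\B(H,E)$.
\end{lemma}

\begin{proof}
Let $T\subseteq T'$ be split maximal tori of $H$ and $G$ with $x\in\A(T)$ and $\iota(\A(T))\subseteq\A(T')$. On $\tf(E)$ both norms equal $\delta$. It remains to treat a root vector $N\neq0$ of $H$, say of weight $\alpha$. The difference $d_{\iota(x)}(N)-d_x(N)$ is constant on $\A(T)$, so we may assume $d_x(N)=0$.

Let $u$ be the root homomorphism with derivative $N$. By $T$-equivariance it has the form
\[u(t)=\prod_\beta u_\beta(c_\beta t^{n_\beta}),\]
where $\beta$ runs over the roots of $T'$ with $\beta|_T=n_\beta\alpha$ for an integer $n_\beta>0$. The element $u(1)$ fixes $x$, hence $\iota(x)$. By (B3) we get $d_{\iota(x)}(c_\beta X_\beta)\ge0$ for all these $\beta$. The claim follows because $N=\sum_{n_\beta=1}c_\beta X_\beta$.
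\end{proof}

\begin{proof}[Proof of Theorem \ref{thmExistence}]
Choose a finite Galois extension $E|k$ which splits $G$ and $H$, so large that $H$ is quasi-split over the maximal tame subextension $F$. Then $\Gal(E|F)$ is a $p$-group. Let $\pi:\B(G,E)\to\B(G,F)$ be the nearest point projection, and define
\[j:=\pi\circ\iota:\ \B(H,F)\to\B(G,F).\]
This map is equivariant for $H(F)$ and for $\Gal(F|k)$.

Let $S$ be a maximal $F$-split torus of $H$. Then $\iota$ sends $\A(S)$ into $\B(Z_G(S),E)$ and commutes with $V_S$. The projection $\pi$ does not increase displacements, so by (B2) it sends $\B(Z_G(S),E)$ to $\B(Z_G(S),F)$. It commutes there with $V_S$, which acts by isometries preserving both sets. So $j$ is toral. Any two points lie in an apartment, and thus $j$ is affine and injective.

For $x\in\A(S)$, Proposition \ref{propProj} over $F$ and Lemma \ref{lemIota} give $d_{j(x)}\ge d_{\iota(x)}\ge d_x$ on $\h(F)$. By Lemma \ref{lemEquality} these are equalities. Finally, (B1) shows that $j$ restricts to an injective, affine, $H(k)$-equivariant CLF-map $\B(H)\to\B(G)$. This restriction is toral by Lemma \ref{lemMin}.
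\end{proof}

\section{The subgroup attached to a maximal torus}\label{secFactor}

\begin{assumption}\label{assT}
In this section and the next, $G$ is a reductive group over a finite extension $K$ of $\breve k$. Further, $T$ is a maximal $K$-torus which splits over a Galois $p$-extension $E|K$ with group $\Gamma$. We write $Y:=Y(T,K)$.
\end{assumption}

We have $\tf(K)=(X_*(T)\otimes E)^\Gamma$. For $0\neq Z\in\tf(K)$ choose $c\in E$ with $\nu(c)=\delta(Z)$. The reduction of $Z/c$ in $X_*(T)\otimes\kappa$ is non-zero, and we call it a \emph{leading term} of $Z$. As $\Gamma$ is a $p$-group,
\begin{equation}\label{eqWild}
\nu(\sigma(c)/c-1)>0\qquad\text{for all }\sigma\in\Gamma,\ c\in E^\times .
\end{equation}
In particular leading terms are fixed by $\Gamma$.

\begin{definition}
Let $\Phi_T$ be the set of roots of $T$ which vanish on all leading terms. It is a $\Gamma$-stable closed subsystem. We write $G_T$ for the $K$-subgroup $G_{\Phi_T}$.
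\end{definition}

The next proposition is a variant of a result of Kim and Murnaghan on good elements of tame tori \cite[Lemma 2.3.3]{KM}.

\begin{proposition}\label{propFactor}
We have $Y\subseteq\B_{\Phi_T}$.
\end{proposition}

\begin{proof}
Let $Z\in\tf(E)$ with $\delta(Z)=0$, and put $\Psi=\{\alpha\mid\nu(d\alpha(Z))>0\}$. We show that every $y\in\B(G,E)$ with $d_y(Z)\ge0$ lies in $\B_\Psi$. This suffices, because $\Phi_T$ is an intersection of finitely many such systems and we can repeat the argument inside $G_\Psi$.

Choose a positive system and write $y=ua$ as in (B3). Then $\Ad(u^{-1})Z=Z+N$ with $N\in\Lie(U)$ and $d_a(N)\ge0$. Conjugation by $u_\alpha(c)$ adds $-c\,d\alpha(Z)X_\alpha$ to $Z+N$, up to terms of greater height than $\alpha$. For $\alpha\notin\Psi$ the element $d\alpha(Z)$ is a unit, so we can remove the $\alpha$-component with a root element fixing $a$. Doing this by increasing height, we change $u$ so that still $y=ua$, and now $N\in\Lie(G_\Psi)$.

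Write $u=u_1\prod_{\alpha\notin\Psi}u_\alpha(c_\alpha)$ with $u_1\in(U\cap G_\Psi)(E)$. Suppose that some $c_\alpha$ is non-zero, and take such an $\alpha$ of least height. The $\alpha$-component of $\Ad(u^{-1})Z$ is then $c_\alpha\,d\alpha(Z)X_\alpha\neq0$, a contradiction. Hence $y=u_1a\in\B_\Psi$.
\end{proof}

In the next two lemmas $\Psi$ is a $\Gamma$-stable closed subsystem and $H=G_\Psi$.

\begin{lemma}\label{lemSplit}
Suppose that $G$ is split over $K$ and that $\B(G,K)$ meets $\B_\Psi$. Then $\Gamma$ acts on $X^*(T)$ through the Weyl group $W(\Psi)$, and $H$ is split over $K$.
\end{lemma}

\begin{proof}
Let $y$ lie in the intersection. Let $G(E)_y^0$ be its parahoric subgroup, with reductive quotient $\sG$. Choose a $K$-split maximal torus $T_0$ of $G$ and an $E$-split maximal torus $T_1$ of $H$ whose apartments contain $y$. The group $\sG$ is generated by the reduction of $T_0$ and by the reductions of root elements for $T_0$. So $\Gamma$ acts trivially on $\sG$, by (\ref{eqWild}).

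Write $T_1=gT_0g^{-1}$ with $g\in G(E)_y^0$, and let $\sigma\in\Gamma$. The element $g'=\sigma(g)g^{-1}$ has trivial image in $\sG$, and $\sigma(\lambda)=g'\lambda g'^{-1}$ for all $\lambda\in X_*(T_1)$. On the other hand $\sigma(T_1)=hT_1h^{-1}$ for some $h\in H(E)^0_y$, since the apartment of $\sigma(T_1)\subseteq H$ contains $y$. Thus $n=h^{-1}g'$ normalizes $T_1$ and has the same image in $\sG$ as $h^{-1}$. This image lies in the subgroup generated by the reductions of $T_1$ and of root groups of $H$. Hence $n$ acts on $X_*(T_1)$ by an element of the Weyl group of $H$.

This means that $\Gamma$ acts trivially on the based root datum of $H$. Both claims follow, because $H$ is quasi-split.
\end{proof}

\begin{lemma}\label{lemRational}
Suppose that $p$ is odd and that $H$ contains a maximal $K$-split torus $S_0$ of $G$. Then the image of $\B(G,K)\cap\B_\Psi$ in $\B(H_\ad,E)$ lies in $\B(H_\ad,K)$.
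\end{lemma}

\begin{proof}
The maximal torus $T_0=Z_G(S_0)$ lies in $H$ and splits over $E$. As $\Gamma$ has odd order, the relative root system is reduced. Each relative root group is over $E$ the product of the absolute root groups in one $\Gamma$-orbit, so it lies in $H$ or meets $H$ trivially. Let $U$ be as in (B3) and put $U_H=U\cap H$. Let $U'$ be the product, in a fixed order, of the relative root groups of $U$ outside $H$. Then $U_H\times U'\to U$ is a $K$-isomorphism of varieties.

Let $y\in\B(G,K)\cap\B_\Psi$. By (B3) we have $y=ua=u'a$ with $a\in\A(S_0)$, $u\in U(K)$ and $u'\in U_H(E)$. Decompose $u=u_1u_2$ and $u'^{-1}u=v_1v_2$ along $U_H\times U'$. The element $u'^{-1}u$ fixes $a$, and so does $v_2$ by (B3). From $u=(u'v_1)v_2$ we get $u_2=v_2$. Hence $y=u_1a\in H(K)\A(S_0)$, and we conclude by (B1).
\end{proof}

\begin{lemma}\label{lemLift}
Let $\phi:\tilde G\to G$ be a homomorphism of reductive $K$-groups which identifies $\tilde G_\ad$ with a direct factor of $G_\ad$. Let $\tilde T$ be the maximal torus of $\tilde G$ corresponding to $T$. Suppose that $y\in\B(G,E)$ and $\tilde y\in\B(\tilde G,E)$ have the same image in $\B(\tilde G_\ad,E)$. If $d_y=\delta$ on $\tf(K)$, then $d_{\tilde y}=\delta$ on $\tilde\tf(K)$.
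\end{lemma}

\begin{proof}
Let $Z\in\tilde\tf(K)$. With respect to a maximal torus whose apartment contains $\tilde y$, write $Z=Z_0+Z_1$, where $Z_0$ is in the Lie algebra of the torus and $Z_1$ is in the sum of the root spaces. The map $d\phi$ preserves depths on the root spaces, so
\[d_{\tilde y}(Z_1)\ge d_y(d\phi(Z))=\delta(d\phi(Z))\ge\delta(Z).\]
If $d_{\tilde y}(Z_0)=\delta(Z_0)$ were less than $\delta(Z)$, Lemma \ref{lemDepth}.3 would give $\delta(Z)=\delta(Z_0)$, which is absurd. Hence $d_{\tilde y}(Z)\ge\delta(Z)$.
\end{proof}

\section{Uniqueness for a maximal torus}\label{secTorus}

We keep Assumption \ref{assT}, and $V_T$ now refers to the base field $K$.

\begin{theorem}\label{thmTorus}
Assume that $p$ is odd, or that $p=2$ is pretty good and $G$ is split over $K$. Then $Y$ is empty or a single $V_T$-orbit.
\end{theorem}

The main case rests on the following lemma.

\begin{lemma}\label{lemPin}
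Let $p$ be odd, and let $H$ be $\SL_n$ with $n\ge3$ or the split simply connected group of type $E_6$ over $K$. Let $Z\in\h(K)$ be such that the order of $r=\delta(Z)\in\Q$ modulo $\nu(K^\times)$ is a power $q$ of $p$. Assume $q\ge n$ in the first case and $q\ge9$ in the second. Then at most one $y\in\B(H,K)$ satisfies $d_y(Z)=r$.
\end{lemma}

\begin{proof}
Suppose that there are two such points. Write them as $y\pm\eta$ with $\eta\ne0$ in the apartment of a $K$-split maximal torus, and decompose $Z=Z_0+\sum_\alpha Z_\alpha$ accordingly. From $d_y(Z_\alpha)\pm\alpha(\eta)\ge r$ we get $d_y(Z_\alpha)\geq r$, with strict inequality if $\alpha(\eta)\ne0$. Also $d_y(Z_0)>r$, because $r\notin\nu(K^\times)$. By Lemma \ref{lemDepth}.3 the element $Z'=\sum_{\alpha(\eta)=0}Z_\alpha$ satisfies $\delta(Z')=r$.

Now $Z'$ lies in the Lie algebra of the derived group of a proper split Levi subgroup. This derived group is a product of groups $\SL_m$ with $m<q$ and, for $E_6$, possibly $\Spin_8$ or $\Spin_{10}$. The weights of their standard representations generate the character lattices up to index $2$. So $r$ is the valuation of an eigenvalue of $Z'$ in one of these representations. For $\SL_m$ this eigenvalue has degree at most $m$ over $K$. For the spin groups its square has degree at most $5$. As $q$ is odd, $r$ has order less than $q$ in both cases, a contradiction.
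\end{proof}

\begin{proof}[Proof of Theorem \ref{thmTorus}]
Assume $Y\neq\emptyset$. By Lemma \ref{lemMin}, $Y$ contains a $V_T$-orbit. So it is enough to show that $Y$ lies in a flat of dimension at most $\dim V_T$. We have $\B(G,K)=V_G\times\B(G_\ad,K)$, and the statement can be checked on the image of $Y$ in each $K$-simple factor of $G_\ad$.

\medskip\noindent Case 1: $p$ is odd.

Step 1: By Lemma \ref{lemLift} we may assume that $G$ is simply connected and $K$-simple. Weil restriction changes neither the building nor the depth functions, so we may assume that $G$ is absolutely simple. Since $\Gamma$ is a $p$-group, either $G$ is split, or $p=3$ and $G$ is a quasi-split trialitarian group of type $D_4$. If $\Phi_T$ is empty, then $Y\subseteq\A(T)^\Gamma$ by Proposition \ref{propFactor}, and we are done. So assume $\Phi_T\neq\emptyset$.

Step 2: Let $\phi:\tilde H\to G_T$ be the simply connected cover of the derived group, and let $\tilde T$ be the preimage of $T$. For $0\neq Z\in\tilde\tf(K)$ and $\alpha\in\Phi_T$, either $d\phi(Z)=0$ or
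\[\nu(d\alpha(Z))>\delta(d\phi(Z))\ge\delta(Z).\]
So all roots of $\tilde H$ vanish on all leading terms of $\tilde\tf(K)$. Each $K$-simple factor of $\tilde H$ provides such a leading term, and therefore the Cartan matrix of each component of $\Phi_T$ is singular modulo $p$. Hence each component has type $A_{n-1}$ with $p\mid n$, or type $E_6$ with $p=3$. In both cases the kernel of the Cartan matrix modulo $p$ is a line.

Step 3: We claim that $\tilde H$ is split and that $G_T$ contains a maximal $K$-split torus of $G$. For split $G$ this follows from Proposition \ref{propFactor} and Lemma \ref{lemSplit}. In type $D_4$, Step 2 forces $\Phi_T$ to have type $A_2$. Then $\tilde H=\SL_3$ because $|\Gamma|$ is odd, and its split rank $2$ equals that of $G$. This proves the claim. By Proposition \ref{propFactor} and Lemma \ref{lemRational}, $Y$ projects into $\B(\tilde H,K)$. By Lemma \ref{lemLift}, applied to $\phi$, the image lies in $Y(\tilde T,K)$.

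Step 4: Let $H_1$ be a simple factor of $\tilde H$, of rank $\ell$, and put $T_1=\tilde T\cap H_1$. Choose a basis $Z_1,\dots,Z_\ell$ of $\tf_1(K)$ which is orthogonal for the norm $\delta$. The numbers $\delta(Z_i)$ are distinct modulo $\nu(K^\times)$. Otherwise we could scale two basis vectors to have the same depth, and by Step 2 their leading terms would be proportional over $\kappa$, contradicting orthogonality.

The group $\nu(E^\times)/\nu(K^\times)$ is a cyclic $p$-group, so some $\delta(Z_i)$ has order $q\ge\ell$ in it. In type $E_6$ this gives $q\ge9$. In type $A_{n-1}$ it gives $q\ge n$, because $p$ divides both $q$ and $n$. By Lemma \ref{lemPin}, $Y$ projects to a single point of $\B(H_1,K)$.

Thus $Y$ lies in one fiber of $\B_{\Phi_T}\to\B(\tilde H,E)$. This fiber is a flat with direction $X_*(Z(G_T))\otimes\R$, and $\Gamma$ fixes $Y$. So $Y$ lies in a flat whose direction is contained in $V_T$.

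\medskip\noindent Case 2: $p=2$.

We first take $G=\GL_n$, where the statement is due to \cite{BL,BS}. Here $\tf(K)$ is a product of fields $L_i$, and points of the building are norms $\omega$ on $\bigoplus_iL_i$. If $\omega\in Y$, the idempotents have depth $0$, so the sum is orthogonal. Moreover $\omega(Zv)\ge\omega(v)+\nu(Z)$ for all $Z,v\in L_i$, so $\omega-\nu$ is constant on $L_i^\times$. Hence $Y$ is one $V_T$-orbit.

We reduce the general case to this one, in the spirit of \cite{He}. Fix a factor $\SL_n$ of the simply connected cover of $G_\der$, and a split maximal torus $T_0$ of $G$ corresponding to the diagonal torus in this factor. Since $X^*/\Z\Phi$ has no $2$-torsion, the cokernel of $X_*(T_0)\to X_*(T_{0,\ad})$ has odd order $m$. So some $\xi\in X_*(T_0)$ acts on this factor by conjugation with $\diag(t^m,1,\dots,1)$, and trivially on the others. Form $\tilde G=\SL_n\rtimes\mathbb G_m$ with this action. The map $(g,t)\mapsto g\,\xi(t)$ is a homomorphism $\tilde G\to G$ as in Lemma \ref{lemLift}. The map $(g,t)\mapsto g\diag(t^m,1,\dots,1)$ is an isogeny $\tilde G\to\GL_n$ of odd degree, so it preserves the Lie algebra and all depth functions. The result for $\GL_n$ now gives the required bound in this factor.
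\end{proof}

\section{Subgroups of maximal rank}\label{secGeneral}

\begin{proof}[Proof of Theorem \ref{thmUniqueness}]
1. Assume $Y_H(x)\neq\emptyset$. Choose a strict extension $K$ such that $H$ splits over a Galois $p$-extension of $K$, and such that $G$ splits over $K$ if $p=2$. Let $S$ be a maximal $K$-split torus of $H$ with $x\in\A(S)$. Then $T=Z_H(S)$ satisfies Assumption \ref{assT}. The set $Y_H(x,K)$ is non-empty by Lemma \ref{lemTame}, and it is contained in $Y(T,K)$. By Theorem \ref{thmTorus} the latter is a $V_S$-orbit in $\B(Z_G(S),K)$.

If $p=2$, the roots of $H$ form a closed subsystem because $\Phi$ is of type $A$, and so $\pi_1(H_\der)$ has odd order. Lemma \ref{lemEquality} thus applies for every $p$, and gives $d_y=d_x$ on $\h(K)$ for all $y\in Y_H(x,K)$. For $\xi\in V_S$ we have $d_{y+\xi}=d_y+a(\xi)$ on the weight space $\h_a$. So $y+\xi$ lies in $Y_H(x,K)$ exactly when all roots of $S$ in $H$ vanish on $\xi$. Hence $Y_H(x,K)$ is a single orbit under the translations coming from the maximal $K$-split central torus of $H$. The group $\Gal(K|k)$ acts affinely on this orbit. By Lemma \ref{lemTame} its fixed points form $Y_H(x)$, which is therefore a $V_H$-orbit.

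2. The first claim follows at once from 1. Let $j$ and $j'$ be affine $S_H(k)$-equivariant CLF-maps. By 1 we have $j'(x)=j(x)+v(x)$ for a map $v:\B(H)\to V_H$, which is affine because $j$ and $j'$ are. Both maps commute with $V_H$ by Lemma \ref{lemMin}, so $v$ factors through $\B(H_\ad)$. An affine real function on a thick Euclidean building is constant \cite[Proposition 10.2]{Sk}. Applying this to each irreducible factor, we see that $v$ is constant. Thus $j'(x)=j(x+v)$ for all $x$.
\end{proof}

\section{The conditions on $p$ are optimal}\label{secSharp}

Let $G$ be split over $k$. By local class field theory there is a totally ramified cyclic extension $L|k$ of degree $p$. Its norm one torus is a maximal torus of $\SL_p$, on whose characters a generator of $\Gal(L|k)$ acts as a Coxeter element.

Let $\Psi$ be a closed subsystem all of whose components have type $A_{p-1}$. We put this norm one torus into each factor $\SL_p$ of the split group $G_\Psi$, and add the connected center of $G_\Psi$. This gives a maximal torus $T_\Psi$ of $G$, on whose characters the generator acts as a Coxeter element $w$ of $\Psi$. It satisfies Assumption \ref{assT} with $K=\breve k$ and $E=L\breve k$.

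\begin{proof}[Proof of Theorem \ref{thmSharp}.1]
Step 1: Choose a minimal closed subsystem $\Psi$ such that $X_*/\Z\Psi^\vee$ has $p$-torsion, and let $\alpha_1,\dots,\alpha_s$ be a basis of $\Psi$. Some combination $\sum n_i\alpha_i^\vee$ lies in $pX_*$ without all $n_i$ being divisible by $p$. By minimality no $n_i$ is divisible by $p$. So the Cartan matrix of each component has a kernel vector modulo $p$ with no zero entry.

For odd $p$, the kernel vectors in types $A_{n-1}$ and $E_6$ show that the component has type $A_{p-1}$. Let $p=2$. In a component of rank at least $2$, every end node would have to be the long root of a double bond, which is impossible. So all components have type $A_{p-1}$ for every $p$. Put $T=T_\Psi$.

Step 2: We show that
\begin{equation}\label{eqPhiT}
\Phi_T\subseteq(w-1)X^*+pX^*.
\end{equation}
The $\Z_p[\Gamma]$-lattice $X_*\otimes\Z_p$ is a direct sum of copies of $\Z_p$, $\Z_p[\zeta_p]$ and $\Z_p[\Gamma]$ \cite[\S34]{CR}. For each summand $\Lambda$ the space $(\Lambda\otimes_{\Z_p}\kappa)^\Gamma$ is a line. It is spanned by the leading term of any non-zero element of $(\Lambda\otimes_{\Z_p}E)^\Gamma$, and such elements exist by Galois descent. So the leading terms span the kernel of $w-1$ on $X_*\otimes\kappa$. Passing to annihilators gives (\ref{eqPhiT}).

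Step 3: Suppose that $Y(T)\ne\emptyset$. By Lemma \ref{lemTame}, Proposition \ref{propFactor} and Lemma \ref{lemSplit} we have $w\in W(\Phi_T)$. Since $w$ fixes the orthogonal complement of $\Psi$, it lies in the Weyl group of $\Phi':=\Phi_T\cap\Q\Psi$. Hence $(w-1)X^*\subseteq\Z\Phi'$, and $\Phi'$ spans $\Q\Psi$.

On $N=X^*\cap\Q\Psi$ we have $1+w+\dots+w^{p-1}=0$, so $pN\subseteq(w-1)N$. Together with (\ref{eqPhiT}) this gives $\Phi'\subseteq(w-1)X^*\subseteq\Z\Psi$. Now $\Phi\cap\Z\Psi=\Psi$ because $\Psi$ is closed, and a root system with components of type $A$ has no proper subsystem of full rank. So $\Phi'=\Psi$ and $(w-1)X^*=\Z\Psi$.

Write $w=s_1\cdots s_s$, where $s_i$ is the reflection in $\alpha_i$. Then
\[(1-w)\chi=\sum_i\langle\chi,\alpha_i^\vee\rangle\,\gamma_i,\qquad\gamma_i:=s_1\cdots s_{i-1}(\alpha_i),\]
and the $\gamma_i$ form a basis of $\Z\Psi$. So the map $X^*\to\Z^s$ given by the $\alpha_i^\vee$ is onto. This says that $X_*/\Z\Psi^\vee$ is torsion-free, a contradiction.
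\end{proof}

\begin{proof}[Proof of Theorem \ref{thmSharp}.2]
All components of $\Phi$ have type $A$ or $C$. We first find roots $\alpha_1,\dots,\alpha_m$ which form a basis of a closed subsystem of type $A_1^m$ and satisfy $\sum\alpha_i\in2X^*$. If there is a component $C_n$ with $n\ge2$, we take two orthogonal long roots in it. Otherwise $X^*/\Z\Phi$ has $2$-torsion, so a non-empty sum of distinct simple roots lies in $2X^*$. Pairing this sum with the simple coroots shows that no two of these roots are adjacent, and we take them.

Put $\Psi=\{\pm\alpha_2,\dots,\pm\alpha_m\}$ and $T=T_\Psi$. In both cases $\Phi\cap\Q\Psi=\Psi$, so $Z_G(S_T)=G_\Psi$. The root group $U_1$ of $\alpha_1$ commutes with the derived group of $G_\Psi$. It is therefore a root group for every maximal torus of $G_\Psi$, and $\alpha_1^\vee\in V_T$.

A leading term $\bar Z$ is fixed by $w$, which means that $\sum_{i\ge2}\alpha_i(\bar Z)\alpha_i^\vee=0$. Since $2$ is not a torsion prime, these coroots are independent modulo $2$. So $\alpha_i(\bar Z)=0$ for $i\ge2$, and then $\alpha_1(\bar Z)=0$ as well. Thus
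\[\nu(d\alpha_1(Z))\ge\delta(Z)+\tfrac12\qquad\text{for all }Z\in\tf(k).\]
By Theorem \ref{thmExistence} and Lemma \ref{lemMin}, $Y(T)$ contains a $V_T$-orbit $O$. Put $u=u_{\alpha_1}(1)\in U_1(k)$. Translating along $\alpha_1^\vee$, we find $y\in O$ with $d_y(X_{\alpha_1})=-\frac12$. Then
\[d_{uy}(Z)=d_y\big(Z+d\alpha_1(Z)X_{\alpha_1}\big)\ge\delta(Z)\qquad\text{for all }Z\in\tf(k),\]
so $uy\in Y(T)$. The orbit $O$ lies in the apartment of a split maximal torus of $G_\Psi$, and $u$ does not fix $y$. By (B3), $uy$ is not in this apartment, so $uy\notin O$.
\end{proof}

\begin{remark}
For $p=2$, requiring affineness and equivariance does not restore uniqueness. Let $G=\SL_2$ over $\Q_2$, and let $T$ be the centralizer of an element $\beta$ with $\beta^2=-1$. The two lattices $\Z_2[\beta]$ and $(1+\beta)\Z_2[\beta]$ are stable under $\beta$ and $T(k)$. Each point of the edge between them defines an affine equivariant CLF-map on the one-point building $\B(T)$.
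\end{remark}

\begin{remark}\label{remU2}
Let $p=2$, let $L|k$ be ramified quadratic, and let $G$ be the unitary group of a hermitian plane over $L$. It is a form of $\GL_2$, so $2$ is not a torsion prime. Let $T=\mathrm U_1\times\mathrm U_1$ be the torus of an orthogonal basis. Its leading terms over $\breve k$ span $X_*(T)\otimes\kappa$, so $\Phi_T$ is empty and $Y(T)\subseteq\A(T)$ by Proposition \ref{propFactor}. Over $\breve k$ the group $G_\der$ is the split group $\SL_2$, while $T\cap G_\der$ is not split. By Lemma \ref{lemSplit} with $\Psi=\emptyset$, the apartment of $T\cap G_\der$ does not meet $\B(G_\der,\breve k)$. Hence $Y(T)$ is empty, and Theorem \ref{thmExistence}(a) fails without tameness.
\end{remark}

\end{document}
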